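\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\let\la=\lambda
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\newtheorem*{corA}{COROLLARY}
\numberwithin{equation}{section}

\begin{document}

\title[Projective characters of height zero]{Projective indecomposable characters with all constituents of height zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

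\begin{abstract}
We answer two questions of Cossey on Brauer's Height Zero Conjecture. A
projective indecomposable character can have all its constituents of height zero
while the defect groups of its block have arbitrarily large derived length. For
every odd prime, it can do so in a block of a symmetric group with non-abelian
defect groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $B$ be a $p$-block of a finite group $G$ with defect
group $D$. The \emph{height} of an irreducible ordinary or Brauer character
$\chi$ of $B$ is the integer $h\ge0$ with $\chi(1)_p=|G:D|_p\,p^h$. Brauer's
Height Zero Conjecture, now a theorem \cite{KM,MNST,Ru}, says that $D$ is abelian
exactly when $\Irr(B)$ has no member of positive height. One may ask how much of
$\Irr(B)$ has to be inspected in order to learn something about $D$.

Cossey \cite{Co} proposed looking at a single column of the decomposition
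matrix. For $\vhi\in\IBr(B)$, let $\Irr(\vhi)$ be the set of irreducible
constituents of the projective indecomposable character
$\Phi_\vhi=\sum_\chi d_{\chi\vhi}\chi$, and let $k_+(\vhi)$ be the number of
those of positive height. In this notation, the Height Zero Theorem states that
$D$ is abelian if and only if $k_+(\vhi)=0$ for \emph{every} $\vhi\in\IBr(B)$.
For solvable groups, where the conjecture goes back to Gluck and Wolf
\cite{GW}, Cossey showed that a single $\vhi$ already imposes restrictions on
$D$. He also noted that $k_+(\vhi)=0$ is compatible with a non-abelian defect
group in $\fS_4$ for $p=2$. His paper leaves the following two questions open.
\begin{enumerate}[\rm(Q1)]
 \item For arbitrary finite groups, what information, if any, does $k_+(\vhi)$
  give about $D$?
 \item For symmetric groups, does $k_+(\vhi)=0$ force the weight of $B$ to be
  less than $p$, that is, force $D$ to be abelian?
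\end{enumerate}
In view of $\fS_4$, the second question concerns odd primes.

Our first result shows that no function of $k_+(\vhi)$ bounds the derived length
of $D$, even when $\vhi$ has height zero. The same then holds for the nilpotency
class and for the order of $D'$.

\begin{thmA}
 Let $p$ be a prime, let $2\le n<p$ and let $G=\GL_n(p)$.
 \begin{enumerate}[\rm(a)]
  \item There is $\vhi\in\IBr(G)$ with $k_+(\vhi)=0$ in a $p$-block whose
   defect groups have derived length $\lceil\log_2n\rceil$.
  \item If $p>n^2$, then $\vhi$ can be chosen of height zero.
  \item The proportion of the $\vhi\in\IBr(G)$ that are as in {\rm(a)} exceeds
   $1-n^3/p$.
 \end{enumerate}
\end{thmA}

So the word ``every'' in the Height Zero Theorem cannot even be weakened to
``almost every''.

\begin{corA}
 Given $d\ge1$ and $\epsilon>0$, for all sufficiently large primes $p$ there is
 a $p$-block $B$ whose defect groups have derived length $d$, and in which fewer
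 than $\epsilon|\IBr(B)|$ Brauer characters $\vhi$ have $k_+(\vhi)>0$.
\end{corA}

Our second result gives a negative answer to (Q2) for all odd primes.

\begin{thmB}
 Let $p$ be an odd prime and let $n=p(p^2-2p+2)$. Then $\fS_n$ has a $p$-block
 $B$ of weight $p$, with defect group $C_p\wr C_p$, and a character
 $\vhi\in\IBr(B)$ of height zero such that $\Phi_\vhi$ is the sum of $2p$
 distinct irreducible characters, all of height zero.
\end{thmB}

For example, when $p=3$ we obtain the projective indecomposable character
$$\chi^{(11,2,1,1)}+\chi^{(10,3,1,1)}+\chi^{(8,3,3,1)}+\chi^{(7,3,3,2)}
 +\chi^{(5,3,3,2,2)}+\chi^{(4,3,3,2,2,1)}$$
of $\fS_{15}$. The calculation behind Theorem~B also shows that the phenomenon
does not recur at higher powers of $p$.

\begin{thmC}
 Let $p$ be an odd prime and let $B$ be a $p$-block of a symmetric group of
 weight $p^k$, where $k\ge2$. Then $k_+(\vhi)>0$ for all $\vhi\in\IBr(B)$.
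\end{thmC}

The proof of Theorem~A uses classical tools. Projective modules are cut out of
tensor products with the Steinberg module, as described in \cite{Hu}, and their
characters are expanded in Deligne--Lusztig characters. The resulting picture is
that of Jantzen's generic decomposition patterns \cite{Ja81}. We give a direct
argument, which supplies the explicit range of primes.

For Theorem~B we determine a whole column of the decomposition matrix in a block
with non-abelian defect groups. Other columns, in blocks of arbitrary weight,
were found by different methods by Giannelli and Wildon \cite{GiW}. We work with
partitions that occupy only two runners of the abacus. The idea of deleting the
empty runners is due to James and Mathas \cite{JM02}, who proved that this
preserves decomposition numbers of $q$-Schur algebras in characteristic zero.
That theorem does not determine decomposition numbers in characteristic $p$.
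What we use instead is an elementary version for virtual projective characters,
together with a cancellation in the Jantzen--Schaper formula.

Section~\ref{sec:prelim} collects the facts on symmetric groups that we need and
establishes this cancellation. Theorem~A and its corollary are proved in
Section~\ref{sec:GL}, which is independent of Section~\ref{sec:prelim}.
Theorems~B and~C are proved in Section~\ref{sec:final}.

\section{Preliminary results}\label{sec:prelim}

Our reference for symmetric groups is \cite{JK}. We write $v$ for the $p$-adic
valuation. The \emph{$\beta$-set} of size $r$ of a partition $\mu$ with at most
$r$ parts is $\{\mu_i+r-i\mid1\le i\le r\}$. Its elements are called
\emph{beads}, and the residue classes modulo $p$ are called \emph{runners}.
Partitions are ordered lexicographically. For $\beta$-sets of equal size, this
is the lexicographic order on their decreasing listings.

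For $\beta\in\ZZ^r$, put $\langle\beta\rangle=0$ unless the entries of $\beta$
are distinct and non-negative. In that case put
$\langle\beta\rangle=\pm\chi^\mu$, where $\mu$ has $\beta$-set
$\{\beta_1,\ldots,\beta_r\}$ and the sign is that of the permutation sorting
$\beta$ into decreasing order. Let $e_1,\ldots,e_r$ be the standard basis of
$\ZZ^r$.

If $\Psi$ is a class function of $\fS_n$, let $\partial_m\Psi$ be the class
function $\tau\mapsto\Psi(\sigma\tau)$ of $\fS_{n-m}$, where $\sigma$ is an
$m$-cycle on the remaining points. The Murnaghan--Nakayama rule reads
\begin{equation}\label{eq:MN}
 \partial_m\langle\beta\rangle=\sum_{i=1}^r\langle\beta-me_i\rangle .
\end{equation}
Note that $\Psi$ vanishes on the $p$-singular elements if and only if
$\partial_{pj}\Psi=0$ for all $j\ge1$.

The irreducible Brauer characters $\vhi^\la$ are labelled by the $p$-regular
partitions. We write $d_{\mu\la}$ for the decomposition numbers and
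$\Phi^\la=\sum_\mu d_{\mu\la}\chi^\mu$. Then $d_{\la\la}=1$, and
$d_{\mu\la}=0$ unless $\la$ dominates $\mu$. We use the Jantzen--Schaper formula
in the following form (see \cite{JM97} or \cite[Ch.~5]{Ma}).

\begin{thm}\label{thm:JS}
 Let $\nu$ be a partition of $n$ with $\beta$-set $\beta_1>\cdots>\beta_r$, and
 put
 $$J_\nu=\sum_{i<j}\ \sum_{h\ge1}\bigl(v(\beta_i-\beta_j+h)-v(h)\bigr)\,
   \langle\beta+he_i-he_j\rangle .$$
 If $\la\ne\nu$ is a $p$-regular partition of $n$, then $d_{\nu\la}\ne0$ if and
 only if $[J_\nu,\Phi^\la]\ne0$.
\end{thm}

Every partition occurring in $J_\nu$ is greater than $\nu$.

For the rest of this section, fix a $p$-core $\kappa$ with $\beta$-set $X$, and
let $N=p^{k+1}$ with $k\ge1$. We write $[a\to x]$ for $\langle\beta\rangle$,
where $\beta$ is the decreasing listing of $X$ with the entry $a$ replaced by
$x$. The symbol $[a\to x,\,b\to y]$ is defined in the same way.

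\begin{lem}\label{lem:height}
 A character $\chi^\mu$ in the block with core $\kappa$ and weight $p^k$ has
 height zero if and only if $\mu$ is obtained from $\kappa$ by adding a rim hook
 of length $N$.
\end{lem}

\begin{proof}
The defect groups are Sylow $p$-subgroups of $\fS_N$. By the hook formula,
$\chi^\mu$ has height zero if and only if
$\sum_{j\ge1}w_j=v(N!)=\sum_{j=1}^{k+1}N/p^j$, where $w_j$ is the number of hook
lengths of $\mu$ divisible by $p^j$. Now $w_j$ is the $p^j$-weight of $\mu$, so
$w_j\le N/p^j$. Equality for $j=k+1$ means that $\mu$ has a rim hook of length
$N$. If it has one, then equality holds for all $j\le k+1$.
\end{proof}

The next lemma is the common ingredient of Theorems B and C.

\begin{lem}\label{lem:cancel}
 Let $\Psi=\sum_z c_z[z\to z+N]$, where $z$ runs over the beads of $X$ with
 $z+N\notin X$. Let $\nu$ be a partition of $|\kappa|+N$ with a $\beta$-set $Y$
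 of size $|X|$. Assume that every element of $Y\setminus X$ exceeds every element
 of $X\setminus Y$.
 \begin{enumerate}[\rm(a)]
  \item If $|Y\setminus X|\ge3$, then $[J_\nu,\Psi]=0$.
  \item If $Y\setminus X=\{x,y\}$ with $x>y$, and $X\setminus Y=\{a,b\}$ with
   $a+N,b+N\notin X$, then
   $$[J_\nu,\Psi]=\pm(c_a+c_b)\bigl(v(x-a)-v(y-a)\bigr).$$
 \end{enumerate}
\end{lem}

\begin{proof}
Call the elements of $Y\setminus X$ \emph{particles} and those of
$X\setminus Y$ \emph{holes}. A non-zero term of $J_\nu$ comes from two beads
$u>u'$ of $Y$, by moving $u$ to $u+h$ and $u'$ to $u'-h$, both positions being
vacant. It can contribute to $[J_\nu,\Psi]$ only if the new $\beta$-set has
exactly one element outside $X$.

If $u+h$ is a hole, then neither $u$ nor $u'$ is a particle, so the number of
elements outside $X$ does not decrease. Otherwise $u+h\notin X$. Then this number
decreases by at most one, and it decreases only if $u$ and $u'$ are both
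particles and $u'-h$ is a hole. This proves (a).

In (b), it follows that $u=x$, $u'=y$, and $h\in\{y-a,y-b\}$. Comparing sizes
gives $x+y=a+b+N$. We have $\chi^\nu=\pm[a\to x,\,b\to y]$. Up to this common
sign, the two terms are
$$\bigl(v(x-b)-v(y-b)\bigr)\,[a\to a+N]\quad\text{and}\quad
  \bigl(v(x-a)-v(y-a)\bigr)\,[a\to b+N,\,b\to a].$$
The last symbol equals $-[b\to b+N]$. The positive integers $x-b$ and $y-a$ add
up to the $p$-power $N$, so they have the same valuation. The same applies to
$y-b$ and $x-a$. The formula follows.
\end{proof}

\section{General linear groups in defining characteristic}\label{sec:GL}

Let $\bG=\GL_n(\overline\FF_p)$ and $G=\GL_n(p)$. We identify weights with
elements of $\ZZ^n$, put $\rho=(n-1,\ldots,1,0)$, and let $w_0$ be the longest
element of $\fS_n$. For $\la$ dominant, $L(\la)$ is the simple $\bG$-module of
highest weight $\la$. Call $\la$ \emph{restricted} if
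$0\le\la_i-\la_{i+1}\le p-1$ for all $i<n$ and $0\le\la_n\le p-2$. The
restrictions to $G$ of the corresponding modules $L(\la)$ form a complete set of
pairwise non-isomorphic simple modules. We denote their Brauer characters by
$\vhi_\la$. The Steinberg module $\St=L((p-1)\rho)$ is both a Weyl module and an
induced module, and its restriction to $G$ is projective. We also write $\St$ for
the Steinberg character of $G$. See \cite{Hu,Ja03} for these facts.

For $w\in\fS_n$, let $T_w$ be a maximal torus of $G$ of type $w$. It is
$\bG$-conjugate to the group of diagonal matrices $(t_1,\ldots,t_n)$ with
$t_{w(a)}=t_a^p$ for all $a$. Evaluating a weight $\nu$ on this group and taking
the Brauer lift gives a character $\theta_{w,\nu}\in\Irr(T_w)$.

\begin{lem}\label{lem:regular}
 Let $\nu\in\ZZ^n$, and let $s\ge(\max_a\nu_a-\min_a\nu_a)/(p-1)$. Assume that
 $\nu_a-\nu_b\not\equiv c\pmod p$ whenever $a\ne b$ and $c$ is an integer with
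 $|c|\le s$. Then for every $w\in\fS_n$, the Deligne--Lusztig character
 $R_{T_w}^G(\theta_{w,\nu})$ is, up to sign, irreducible of $p'$-degree.
\end{lem}

\begin{proof}
If $a$ lies in a cycle of $w$ of length $d$, put
$$\xi_a=\frac{\nu_a+p\nu_{w(a)}+\cdots+p^{d-1}\nu_{w^{d-1}(a)}}{p^d-1}.$$
Then $p\xi_{w(a)}=\xi_a+\nu_a$. Moreover $(p-1)\xi_a$ is a weighted mean of
coordinates of $\nu$, so $|\xi_a-\xi_b|\le s$ for all $a,b$.

Suppose that $c=\xi_a-\xi_b$ is an integer, where $a\ne b$. The recursion shows
that $\xi_{w^{-j}(a)}-\xi_{w^{-j}(b)}\in\ZZ$ for all $j\ge0$. In particular
$c'=\xi_{w(a)}-\xi_{w(b)}$ is an integer. Then
$\nu_a-\nu_b=pc'-c\equiv-c\pmod p$, a contradiction. So the $\xi_a$ are pairwise
distinct modulo $\ZZ$.

The cycle through $a$ contributes a factor $\FF_{p^d}^\times$ to $T_w$, on which
$\theta_{w,\nu}$ is the lift of $t\mapsto t^{(p^d-1)\xi_a}$. The relative Weyl
group $C_{\fS_n}(w)$ acts by field automorphisms on these factors and by
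permuting factors of equal degree. This action permutes the classes $\xi_a+\ZZ$
in the natural way, so only the identity fixes $\theta_{w,\nu}$. By
\cite[Thms~6.8 and~7.1]{DL}, one of $\pm R_{T_w}^G(\theta_{w,\nu})$ is
irreducible, of degree $|G:T_w|_{p'}$.
\end{proof}

\begin{prop}\label{prop:GL}
 Let $\la$ be restricted and put $s=n-1-(\la_1-\la_n)/(p-1)$. Assume that
 \begin{equation}\label{eq:sep}
  \la_i-\la_j+j-i\not\equiv c\pmod p
  \quad\text{for all $i<j$ and all integers $c$ with $|c|\le s$.}
 \end{equation}
 Then every character in $\Irr(\vhi_\la)$ has $p'$-degree.
\end{prop}

\begin{proof}
The weight $\mu=w_0(\la-(p-1)\rho)$ is dominant, and $\mu_1-\mu_n=(p-1)s$. The
module $L(\la)\otimes L(\mu)^*$ has highest weight $\la-w_0\mu=(p-1)\rho$. It
therefore admits a non-zero homomorphism to the induced module $\St$. Hence
$L(\la)$ is a submodule of $\St\otimes L(\mu)$.

Let $\mathcal O$ be the $\fS_n$-orbit of $\la+\rho$ in $(\ZZ/p\ZZ)^n$. By the
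linkage principle \cite[II.6]{Ja03}, $\St\otimes L(\mu)$ has a direct summand $M$
that contains precisely those composition factors $L(\gamma)$ with
$\gamma+\rho\in\mathcal O$ modulo $p$. The restriction of $M$ to $G$ is
projective, hence injective, and it contains $L(\la)$. So $\Phi_{\vhi_\la}$ is a
summand of the ordinary character $\Theta$ of the lift of $M|_G$.

Write $\ch L(\mu)=\sum_\nu m_\nu e^\nu$. Brauer's formula gives
$$\ch(\St\otimes L(\mu))=\sum_\nu m_\nu\,\chi((p-1)\rho+\nu),$$
where $\chi(\cdot)$ denotes the Weyl character. The term indexed by $\nu$ belongs
to the linkage class of the orbit of $p\rho+\nu\equiv\nu$ modulo $p$. Applying
Brauer's formula once more, we obtain
$$\ch M=\ch\St\cdot f,\qquad\text{where}\quad
  f=\sum_{\nu\bmod p\,\in\,\mathcal O}m_\nu e^\nu$$
is symmetric. Let $\psi(g)$ be the Brauer lift of $f$, evaluated at the
semisimple part of $g\in G$. Then $\Theta=\St\cdot\psi$.

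We have $\St=\frac1{n!}\sum_w\sgn(w)R_{T_w}^G(1)$. Since $\psi$ depends only on
semisimple parts, we also have $\psi\cdot R_{T_w}^G(1)=R_{T_w}^G(\psi|_{T_w})$
(see \cite[Ch.~12]{DM} for both formulas). Thus
$$\Theta=\frac1{n!}\sum_{w\in\fS_n}\ \sum_{\nu\bmod p\,\in\,\mathcal O}
  \sgn(w)\,m_\nu\,R_{T_w}^G(\theta_{w,\nu}).$$
If $m_\nu\ne0$, then the coordinates of $\nu$ lie between $\mu_n$ and $\mu_1$.
If moreover $\nu\in\mathcal O$ modulo $p$, then \eqref{eq:sep} shows that $\nu$
satisfies the hypothesis of Lemma~\ref{lem:regular}. So $\Theta$ is a linear
combination of irreducible characters of $p'$-degree.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\la$ satisfies \eqref{eq:sep}. By Proposition~\ref{prop:GL}, the
block of $\vhi_\la$ has maximal defect and $k_+(\vhi_\la)=0$. The defect groups
are conjugate to the upper unitriangular group, which has derived length
$\lceil\log_2n\rceil$.

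(a) Take $\la=(p-2)\rho$. Then $s=(n-1)/(p-1)<1$, and
$\la_i-\la_j+j-i=(p-1)(j-i)$ is prime to $p$. So \eqref{eq:sep} holds.

(b) Take $\la=(n-1)\rho$. Then $s\le n-1$, while $\la_i-\la_j+j-i=n(j-i)$ lies
between $n$ and $n^2-n<p-n$. So \eqref{eq:sep} holds again. As $\la$ lies in the
lowest alcove, $L(\la)$ is a Weyl module \cite[II.5.6]{Ja03}. Weyl's formula
gives $\vhi_\la(1)=n^{n(n-1)/2}$, which is prime to $p$.

(c) Let $\la$ range over the restricted weights. For fixed $i<j$, the difference
$\la_i-\la_j$ is uniformly distributed modulo $p$. Since $s\le n-1$, the
proportion of weights violating \eqref{eq:sep} is at most
$\binom n2(2n-1)/p<n^3/p$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $n=2^d$ and $p>\max(n,n^3/\epsilon)$. More than a proportion $1-\epsilon$ of
$\IBr(G)$ is as in Theorem~A(a). Hence the same is true within at least one
block, and we may assume $\epsilon<1$, so this block has the required defect
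groups.
\end{proof}

\section{Proofs of Theorems B and C}\label{sec:final}

\subsection{Proof of Theorem B}
Let $p$ be odd, and put
$$\Lambda=\{ip,\,ip+1\mid i\ge0\},\qquad X=\{z\in\Lambda\mid z<p^2\}.$$
Then $X$ is a $\beta$-set of size $2p$ of the $p$-core $\kappa$ that has two parts
equal to $i(p-2)$ for each $1\le i\le p-1$. Thus $|\kappa|+p^2=n$. Let $B$ be the
block of $\fS_n$ with core $\kappa$. It has weight $p$ and defect group
$C_p\wr C_p$.

For $z\in X$, let $\kappa(z)$ be the partition with $\beta$-set
$(X\setminus\{z\})\cup\{z+p^2\}$, and put
$$\Psi=\sum_{z\in X}\chi^{\kappa(z)} .$$
By Lemma~\ref{lem:height}, these $2p$ characters have height zero. The number of
beads of $X$ above $z$ is even if $z\equiv1\pmod p$, and odd if
$z\equiv0\pmod p$. Therefore
\begin{equation}\label{eq:signs}
 \Psi=\sum_{z\in X}c_z[z\to z+p^2],\qquad
 c_z=\begin{cases}1&\text{if }z\equiv1\pmod p,\\
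                 -1&\text{if }z\equiv0\pmod p.\end{cases}
\end{equation}

Let $\la=\kappa(p^2-p+1)$. This partition is obtained by adding $p^2$ nodes to
the first row of $\kappa$. It is $p$-regular, and it is the greatest partition in
$B$. By unitriangularity, $\chi^\la$ reduces modulo $p$ to $\vhi^\la$, so
$\vhi^\la$ has height zero. It remains to prove that $\Phi^\la=\Psi$.

The map $ip+j\mapsto2i+j$, for $j\in\{0,1\}$, is an order-preserving bijection
from $\Lambda$ to the non-negative integers. If $\mu$ has a $\beta$-set of size
$2p$ inside $\Lambda$, let $\bar\mu$ be the partition whose $\beta$-set is the
image of that set. Let $\cS_t$ be the set of such $\mu$ that have $p$ beads on
each of the runners $0$ and $1$ and satisfy $|\bar\mu|=2t$. Thus
$\cS_0=\{\kappa\}$. The map $\mu\mapsto\bar\mu$ preserves the order on $\cS_p$,
and it takes the $\kappa(z)$ to the $2p$ hook partitions of $2p$.

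\medskip\noindent{\bf Step 1.} All constituents of $\Phi^\la$ are labelled by
partitions in $\cS_p$.
\medskip

Extend $\beta$-sets by placing a bead at every negative integer. For
$i\in\ZZ/p\ZZ$, let $F_i$ send $\chi^\mu$ to the sum of the characters obtained by
moving one bead from a position $z-1$ to a vacant position $z\equiv i\pmod p$.
On a given block, $F_i$ is induction followed by projection to a block. So it
takes projective characters to projective characters. Put
$F=F_1F_0F_{p-1}\cdots F_3F_2$.

We claim that for $\mu\in\cS_t$ with $t<p$, the constituents of $F\chi^\mu$ are
labelled by partitions in $\cS_{t+1}$. The operator $F_2$ moves a bead from some
position $ip+1$ with $i\ge0$ to $ip+2$. This bead is then the only one that
$F_3,\ldots,F_{p-1}$ can move. Since $|\bar\mu|<2p$, the position $0$ is occupied.
So $F_0$ cannot move the bead at $-1$, and must move our bead to $(i+1)p$.
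Finally, $F_1$ moves a bead from some position $i'p$ with $i'\ge0$ to $i'p+1$.
The numbers of beads on the runners are restored, and $|\bar\mu|$ has increased
by $2$. This proves the claim.

Now $\chi^\kappa$ has defect zero. Hence $F^p\chi^\kappa$ is a projective
character supported on $\cS_p$. It contains $\chi^\la$, as we see by moving the
largest bead at every stage. Since $\chi^\la$ reduces to $\vhi^\la$, the
character $\Phi^\la$ is a summand of $F^p\chi^\kappa$.

\medskip
Suppose from now on that $\Phi^\la\ne\Psi$, and let $\nu$ be the greatest
partition with $[\Phi^\la-\Psi,\chi^\nu]\ne0$. Then $\nu\in\cS_p$ and
$\nu\ne\la$.

\medskip\noindent{\bf Step 2.} The partition $\bar\nu$ has distinct parts.
\medskip

For a combination $\Theta$ of characters labelled by $\cS_t$, let $\bar\Theta$ be
obtained by replacing each $\chi^\mu$ with $\chi^{\bar\mu}$. By \eqref{eq:MN}, we
have $\overline{\partial_{pj}\Theta}=\partial_{2j}\bar\Theta$. Since $\Phi^\la$
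vanishes on $p$-singular elements, the character $\overline{\Phi^\la}$ of
$\fS_{2p}$ vanishes on $2$-singular elements.

The character $\bar\Psi$ is the sum of all hook characters of $\fS_{2p}$, that
is, of all exterior powers of the reflection representation. Its value at $g$ is
the determinant of $1+g$ in that representation. This is zero if $g$ has a cycle
of even length.

Thus $\overline{\Phi^\la}-\bar\Psi$ is a linear combination of projective
indecomposable characters of $\fS_{2p}$ for the prime $2$. By unitriangularity,
the greatest partition occurring in it is $2$-regular. This partition is
$\bar\nu$.

\medskip\noindent{\bf Step 3.} The partition $\nu$ is not of the form
$\kappa(z)$.
\medskip

Otherwise $\bar\nu$ is a hook with distinct parts, different from
$\bar\la=(2p)$. So $\bar\nu=(2p-1,1)$. With $m=(p-1)(p-2)$, this means that
$$\la=(m+p^2,\,m,\,\kappa_3,\kappa_4,\ldots),\qquad
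  \nu=(m+p^2-1,\,m+1,\,\kappa_3,\kappa_4,\ldots).$$
We use the row and column removal theorems \cite{Do}: if the first $s$ rows (or
columns) of two partitions contain the same number of nodes, then their
decomposition number is the product of the decomposition numbers for the two
pieces. Cutting after two rows, and then after $m$ columns, gives
$$d_{\nu\la}=d_{(m+p^2-1,m+1),(m+p^2,m)}=d_{(p^2-1,1),(p^2)}=1=[\Psi,\chi^\nu].$$
This contradicts the choice of $\nu$.

\medskip\noindent{\bf Final Step.}
Let $Y\subset\Lambda$ be the $\beta$-set of $\nu$. By Step~3 we have
$|Y\setminus X|\ge2$ and $[\Psi,\chi^\nu]=0$, so $d_{\nu\la}\ne0$. The characters
$\Phi^\la$ and $\Psi$ agree at all partitions greater than $\nu$.
Theorem~\ref{thm:JS} therefore gives
$$[J_\nu,\Psi]=[J_\nu,\Phi^\la]\ne0 .$$
The elements of $Y\setminus X$ are at least $p^2$, so Lemma~\ref{lem:cancel}
applies with $N=p^2$. It shows that $Y\setminus X=\{x,y\}$ and
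$X\setminus Y=\{a,b\}$, where
$$c_a+c_b\ne0\qquad\text{and}\qquad v(x-a)\ne v(y-a).$$
By \eqref{eq:signs}, the beads $a$ and $b$ lie on the same runner. Since $X$ and
$Y$ have equally many beads on each runner, $x$ and $y$ lie on that runner too.
From $x+y=a+b+p^2$ we see that $x-a$ and $y-a$ are positive multiples of $p$
smaller than $p^2$. So both have valuation $1$, a contradiction. Hence
$\Phi^\la=\Psi$. \qed

\subsection{Proof of Theorem C}
Let $\kappa$ be the core of $B$ and put $N=p^{k+1}$. Choose a $\beta$-set $X$ of
$\kappa$ that contains $0,1,\ldots,N-1$. Suppose that $k_+(\vhi^\la)=0$ for some
$\vhi^\la\in\IBr(B)$. By Lemma~\ref{lem:height},
$$\Phi^\la=\sum_z c_z[z\to z+N],$$
where $z$ runs over the $p^k$ largest beads on each runner.

Choose a runner on which some $c_z$ is non-zero, and let $a$ be its largest bead.
By \eqref{eq:MN},
$$\partial_p[z\to z+N]=[z\to z+N-p]-[z+p\to z+N],$$
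where the second term is omitted if $z+p\notin X$. For $z=a-ip$ with
$0\le i\le p^k-2$, the symbol $[z\to z+N-p]$ is non-zero, and its coefficient in
$\partial_p\Phi^\la=0$ is $c_z-c_{z-p}$. So $c_z$ is constant on this runner. In
particular, $c_a=c_b\ne0$ for $b=a-p$.

Put $x=a+N-p^2-p$ and $y=a+p^2$. Since $k\ge2$ and $p\ge3$, we have $x>y>a$.
Also $x+y=a+b+N$. Let $\nu$ be the partition with $\beta$-set
$(X\setminus\{a,b\})\cup\{x,y\}$. It is not obtained from $\kappa$ by adding a
single rim hook, so $d_{\nu\la}=0$. In particular $\nu\ne\la$. On the other hand,
$v(x-a)=1$ and $v(y-a)=2$, so Lemma~\ref{lem:cancel}(b) gives
$$[J_\nu,\Phi^\la]=\pm2c_a\ne0 .$$
This contradicts Theorem~\ref{thm:JS}. \qed

\medskip
Two points are left open. In Theorem~A the prime grows with the derived length,
and we do not know whether the derived length of $D$ is bounded in terms of $p$
and $k_+(\vhi)$ together. For symmetric groups, Theorems~B and~C suggest that
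$k_+(\vhi)=0$ forces the weight to be less than $p^2$, and so forces $D$ to be
metabelian. We have proved this only for odd $p$ and weights that are powers
of~$p$.

\end{document}
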